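# The Light Pole to All Orders: UV/IR Mixing, Yukawa Theory, and Orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** In noncommutative Yukawa theory a heavy scalar develops a light pole at one loop. We ask whether this pole survives radiative corrections. We work in the limit of large hierarchy, $\theta\to\infty$ at fixed $\theta p$, taken before the cutoff is removed. For any renormalizable massive theory of scalars and fermions, we prove at every loop order that the nonplanar two-point function needs no counterterm of its own. Its leading singularity is $R/(4\pi^2\,p\circ p)$, where $R$ obeys the planar renormalization group equation and is controlled by the couplings at the scale $1/|\theta p|$. The light pole of Yukawa theory therefore persists to all orders. We compute $R$ at two loops and show that no nonzero choice of dimensionless couplings cancels it through three loops. Finally, we construct orbifolds of the Wess-Zumino model which need only logarithmic wavefunction counterterms at all orders, yet have an infrared pole of either sign.

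## 1 Introduction

A proposed origin for a small scale must both produce the scale and preserve it under radiative corrections. The second requirement is what makes the hierarchy problem hard. It is especially pressing for mechanisms that abandon Wilsonian effective field theory, where the usual control over higher orders is in doubt.

Noncommutative field theory (NCFT) supplies a calculable mechanism of this kind. Minwalla, Van Raamsdonk and Seiberg found that a nonplanar loop converts a quadratic divergence into a pole at small momentum [1]. Craig and Koren brought this to bear on the hierarchy problem [2]. They showed that in Yukawa theory the one-loop propagator of a scalar of mass $m$ has a new pole at

$$p\circ p=\frac{2g_1g_2}{\pi^2m^2},\tag{1.1}$$

where $g_1,g_2$ multiply the two orderings of the Yukawa vertex. For $m$ far above the scale of noncommutativity, this pole is very light. They also found that the effect disappears in the softly broken Wess-Zumino model along with the quadratic divergence, and they suggested orbifolds as a possible way around this tension.

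These are one-loop statements. Higher loops could strengthen the singularity, make its coefficient depend on the cutoff, or allow it to be cancelled. We show that none of these happens in the limit of large hierarchy.

Much is known beyond one loop for $\phi^4$ theory, including two-loop renormalization [3], resummation [4], scaling arguments at large $\theta$ [5], and renormalizability once a $1/p^2$ term with a free coefficient is added [6]. Closest to our method is the work of Becchi, Giusto and Imbimbo [7], who renormalized its genus-zero amplitudes with exactly zero momentum entering each hole. That sets $\theta p=0$, whereas the pole lies at $\theta p\neq0$. For Yukawa theory, Anisimov et al. computed a two-loop Lorentz-violating fermion operator [8]. Bouchachia and Kouadik recently obtained the one-loop running couplings and inserted them in the one-loop residue [9]. To our knowledge, neither an all-orders treatment of the residue in this theory nor its two-loop value has been given.

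In Section 2 we define the limit and state the general result, which we prove in Section 3. In Section 4 we apply it to Yukawa theory. In Section 5 we separate the infrared pole from quadratic divergences using orbifolds. We conclude in Section 6 with the limits of what has been shown.

## 2 Noncommutative Field Theory at Large θ

### 2.1 Setup

We work in four Euclidean dimensions with the Moyal product and $\theta^{\mu\nu}=\hat\theta^{\mu\nu}/\Lambda_\theta^2$. Here $\hat\theta\neq0$ is fixed and may have any rank. We write

$$x^\mu\equiv\theta^{\mu\nu}p_\nu,\qquad x^2=p\circ p .$$

The theory contains finitely many scalars, spinors and possibly auxiliary scalars, of dimensions $d_a=1,\frac32,2$. Its action is a sum of star-product monomials of dimension at most four, and is rotation invariant apart from $\theta$. Linear terms are tuned so that the scalars have no expectation value.

Every dimensionful parameter is a fixed multiple of the appropriate power of one mass scale $\omega$, and all propagating fields are massive for $\omega\neq0$. The propagators $C_{ab}(k,\omega)$ are thus homogeneous of degree $d_a+d_b-4$ and smooth away from $(k,\omega)=0$. Any such action is invariant under

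$$\phi\to-\phi,\qquad\psi\to i\psi,\qquad\omega\to-\omega,\tag{2.1}$$

where $\psi$ runs over left-handed spinors and auxiliary fields are unchanged.

We regulate by multiplying each propagator by $\chi(k/\Lambda_0)$. The function $\chi$ is smooth and radial, equals one for $|k|\le1$, and vanishes for $|k|\ge2$.

### 2.2 The Limit of Large Hierarchy

The pole (1.1) has $|x|\sim g/m$ and $|p|/m\sim g\Lambda_\theta^2/m^2$. A large hierarchy at fixed coupling therefore means $\Lambda_\theta\to0$ at fixed $x$. Components of $p$ along commuting directions are sent to zero as well.

By Filk's rules [10], a one-particle irreducible two-point graph carries the phase

$$\exp\Big(i\sum_{a<b}I_{ab}\,k_a\theta k_b+i\sum_a n_a\,k_a\cdot x\Big).$$

The $k_a$ are loop momenta, and the intersection matrix $I$ vanishes exactly when the ribbon graph has genus zero. At fixed $\Lambda_0$, the rest of the integrand is smooth and compactly supported.

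Suppose some $I_{1b}\neq0$. Integrating over $k_1$ gives a rapidly decreasing function of $\theta q+n_1x$, where $q=\sum_bI_{1b}k_b$. We may use $q$ as one of the remaining integration variables. At least two of its components are confined to a range of order $\Lambda_\theta^2$, so the graph is $O(\Lambda_\theta^4)$.

At genus zero we may set $p=0$ in the propagators. If both legs lie on one face there is no phase, and these planar graphs combine with the tree-level term into a constant $\Gamma_0$. If the legs lie on different faces $A$ and $B$, the phase is $e^{ix\cdot K}$, where $K$ is the momentum crossing a path from $A$ to $B$. We call these *cylinder graphs* and denote their sum by $F(x)$. At each loop order,

$$\Gamma^{(2)}(p)\;\longrightarrow\;\Gamma_0+F(x).\tag{2.2}$$

The convergence is locally uniform in $x$, and the same argument applies to $x$-derivatives.

### 2.3 The General Result

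For scalar external legs, the following hold at every loop order.

**(a)** Star-product counterterms of dimension at most four, independent of $\theta$ and $x$, give $\Gamma_0$ and $F(x)$ finite limits as $\Lambda_0\to\infty$, for all $x\neq0$. No $1/p\circ p$ counterterm is needed.

**(b)** With $\mu$ the renormalization scale,

$$F(x)=\frac{R(g,\mu|x|)}{4\pi^2x^2}+O(\omega^2\,\mathrm{logs}),\tag{2.3}$$

where $R$ depends only on the dimensionless couplings $g$ and on $\mu|x|$. Here "logs" is a polynomial in $|\log(|\omega|/\mu)|$ and $|\log\mu|x||$. The estimate may be differentiated with $x\cdot\partial_x$.

**(c)** The residue obeys

$$\big(\mu\partial_\mu+\beta\cdot\partial_g-2\gamma\big)R=0,\tag{2.4}$$

with the beta functions and anomalous dimension of the planar theory. For several scalars, $2\gamma R$ means $\gamma^TR+R\gamma$.

## 3 The Infrared Pole at All Orders

We use Polchinski's flow equation [11], with the inductive bounds of [12] and the organization by holes of [7]. The new step is to follow the phase $e^{ix\cdot K}$ through the flow.

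### 3.1 Ordinary and Twisted Amplitudes

Introduce an infrared cutoff $0<\Lambda\le\Lambda_0$ through

$$C^\Lambda=\big[\chi(k/\Lambda_0)-\chi(k/\Lambda)\big]C .$$

Any line with zero momentum now vanishes. The derivative $\dot C=\partial_\Lambda C^\Lambda$ is independent of $\Lambda_0$, is supported on $\Lambda\le|k|\le2\Lambda$, and satisfies

$$|\partial^\alpha\dot C_{ab}|\lesssim\Lambda^{d_a+d_b-5-|\alpha|}.\tag{3.1}$$

Throughout, $\partial^\alpha$ denotes derivatives with respect to both momenta and $\omega$.

Consider connected amputated graphs of genus zero. A face carrying external legs is a *hole*, and we require the total momentum entering each hole to vanish. We can then assign a dual momentum $y$ to each closed face and to each stretch of a hole between consecutive legs. Every line and leg carries the difference of the two adjacent $y$'s.

We need two kinds of amplitude, each summed over graphs with a given loop order and a given arrangement of legs on holes.

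- An *ordinary* amplitude $\mathcal A$ has no phase, and each hole has at least two legs.
- A *twisted* amplitude $\mathcal T$ has two marks, placed just before chosen legs on two different holes. Its integrand contains $e^{ix\cdot(y-y')}$, where $y,y'$ are the dual momenta at the marks. Only a marked hole may have a single leg.

Let $F^\Lambda$ be the twisted amplitude with two scalar legs. Its reducible graphs contain a line of zero momentum and vanish, so $F=\lim_{\Lambda\to0}F^\Lambda$.

Among ordinary amplitudes with several holes, the only ones that are not irrelevant have two holes with two scalar legs each. Following [7], we give these a double-trace counterterm, drawn as a point where two spheres touch. Graphs then become trees of spheres, and in $\mathcal T$ we require both marks to lie on the same sphere.

This counterterm is only a bookkeeping device. In $\Gamma_0$ and $F$ all legs lie on one sphere, so each double-trace vertex on that sphere closes off a vacuum bubble. The bubble is a constant, which we include in the scalar mass counterterm.

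### 3.2 Flow Equations

Differentiating with respect to $\Lambda$ selects one line, which we cut. There are three possibilities.

1. *The line separates the two marked holes.* They merge, and $y-y'$ becomes $\pm k$ plus a sum of leg momenta, where $k$ is the momentum of the line. What remains is an ordinary amplitude.
2. *The line separates any other pair of distinct faces.* They merge into one hole, and the amplitude keeps its type.
3. *The line is a bridge.* The graph splits in two. If both marks lie in one part, that part is twisted and the other is ordinary. Otherwise we write $y-y'=(y-y_e)+(y_e-y')$, with $y_e$ adjacent to the bridge, and give each part a new mark there. A part with both marks on one hole is an ordinary amplitude times a phase. At most one part is of this kind.

In every case each hole still has zero total momentum. If cutting a bridge leaves a hole whose only leg is the new one, the bridge has zero momentum and the term vanishes. The equations therefore close:

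$$\begin{aligned}\partial_\Lambda\mathcal A&=\sum\int_k\dot C\,\mathcal A+\sum\mathcal A\,\dot C\,\mathcal A,\\ \partial_\Lambda\mathcal T&=\sum\int_ke^{\pm ix\cdot k}\,\dot C\,\mathcal A+\sum\int_k\dot C\,\mathcal T+\sum\mathcal T\,\dot C\,\mathcal A+\sum\mathcal T\,\dot C\,\mathcal T.\end{aligned}\tag{3.2}$$

The sums are finite. We have suppressed numerical coefficients, index contractions, and phases $e^{ix\cdot q}$ in which $q$ is a sum of leg momenta.

The essential observation is that **a twisted amplitude with two legs never appears on the right-hand side**. In a loop term the amplitude has at least four legs. In a bridge term the hole containing the bridge has at least two, and a twisted amplitude has another hole besides. The $1/x^2$ singularity thus never feeds back into the flow.

For an amplitude with $L$ loops and $n$ legs, we induct on $2L+n$, and on $L$ when $2L+n$ is fixed. There is no tree-level two-leg amplitude, so everything on the right of (3.2) precedes the amplitude on the left.

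### 3.3 Bounds

Let $d$ be the total dimension of the legs. Let $\|\cdot\|$ be the supremum over leg momenta $|k_i|\le2\Lambda$ and over $|\omega|\le\Lambda$. The symbol $\mathcal P$ denotes a polynomial in $|\log(\Lambda/\mu)|$ and $|\log\mu|x||$. It is independent of $\Lambda_0$ and may change from line to line.

The counterterms are fixed by conditions on $\partial^\alpha\mathcal A$ at $k=\omega=0$. Coefficients with $d+|\alpha|=4$ take their tree-level values at $\Lambda=\mu$. Those with $d+|\alpha|<4$ vanish at $\Lambda=0$. All higher derivatives, and all twisted amplitudes, vanish identically at $\Lambda=\Lambda_0$.

We claim that

$$\|\partial^\alpha\mathcal A\|\le\Lambda^{4-d-|\alpha|}\,\mathcal P,\tag{3.3}$$

and that, for every $N$,

$$\|\partial_\omega^j\mathcal T\|\le\Lambda^{4-d-j}(1+\Lambda|x|)^{-N}\,\mathcal P\qquad\text{if }n\ge3\text{ or }d+j\ge4.\tag{3.4}$$

**Ordinary amplitudes.** The support of $\dot C$ keeps the new legs within the range of the norm. By (3.1) and induction,

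$$\|\partial_\Lambda\partial^\alpha\mathcal A\|\le\Lambda^{3-d-|\alpha|}\,\mathcal P.$$

For $d+|\alpha|>4$ we integrate down from $\Lambda_0$. For the remaining derivatives we integrate at $k=\omega=0$, starting from $\mu$ in the marginal case and from $0$ in the relevant case. Taylor's formula, applied in order of decreasing $|\alpha|$, extends the bound to the full range of the norm. This proves (3.3).

**Twisted amplitudes.** In the first term of the twisted equation we integrate by parts in $k$. By (3.1) and (3.3), each integration gains a factor $1/(\Lambda|x|)$. Every other term contains an earlier twisted amplitude with at least three legs, to which (3.4) applies. Hence every twisted amplitude, including those with two legs, obeys

$$\|\partial_\Lambda\partial_\omega^j\mathcal T\|\le\Lambda^{3-d-j}(1+\Lambda|x|)^{-N}\,\mathcal P.\tag{3.5}$$

For $d+j\ge4$, integrating down from $\Lambda_0$ gives (3.4). When $d+j=4$ the integral is cut off at $1/|x|$ and supplies one more logarithm.

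The only remaining case has three scalar legs and $j=0$. By (2.1) this amplitude is odd in $\omega$, so $\|\mathcal T\|\le\Lambda\|\partial_\omega\mathcal T\|$. This completes the induction.

Acting with $x\cdot\partial_x$ on any phase produces a factor $O(\Lambda|x|)$, which is absorbed by changing $N$. The bounds therefore hold for these derivatives too.

**Removing the cutoff.** Differentiate (3.2) with respect to $\Lambda_0$ and repeat the induction. The only new contributions are boundary terms at $\Lambda=\Lambda_0$. These are $O(\Lambda_0^{3-d-|\alpha|}\mathcal P)$ for ordinary amplitudes with $d+|\alpha|\ge5$. For twisted amplitudes they fall faster than any power, by (3.5).

The same integrations then reproduce (3.3)–(3.5) with an extra factor $(\Lambda+\mu+|x|^{-1})/\Lambda_0^2$, and with $\log\Lambda_0$ allowed in $\mathcal P$. This is integrable in $\Lambda_0$, so all amplitudes converge as $\Lambda_0\to\infty$.

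### 3.4 The Residue

It remains to send $\Lambda\to0$. Displaying the dependence on $\omega$, write

$$F^0(\omega)-F^0(0)=\big[F^0(\omega)-F^{|\omega|}(\omega)\big]+\big[F^{|\omega|}(\omega)-F^{|\omega|}(0)\big]+\big[F^{|\omega|}(0)-F^0(0)\big].$$

For the last bracket, (3.5) gives $|\partial_\Lambda F^\Lambda(0)|\le\Lambda\mathcal P$. So $F^0(0)$ exists, and the bracket is $O(\omega^2\,\mathrm{logs})$.

For the middle bracket, $F^\Lambda$ is even in $\omega$ by (2.1). The bound (3.4) with $j=2$ then gives the same estimate.

For the first bracket, the masses imply

$$\int_0^{|\omega|}d\Lambda\,|\dot C_{ab}(k)|\lesssim|\omega|^{d_a+d_b-4},$$

with support in $|k|\le2|\omega|$. Run the induction once more on $0<\Lambda\le|\omega|$, with leg momenta up to $2|\omega|$, starting from the bounds at $\Lambda=|\omega|$. Every amplitude that appears on the right of (3.2) is then $O(|\omega|^{4-d}\,\mathrm{logs})$. The first bracket is therefore also $O(\omega^2\,\mathrm{logs})$, and so are the loop corrections to $\Gamma_0$.

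The same steps apply to the $\Lambda_0$-derivative, which establishes (a). They also bound two-point functions with one or two auxiliary legs by $O(|\omega|\,\mathrm{logs})$ and $O(\mathrm{logs})$ respectively.

Rotation invariance and dimensional analysis give $F^0(0)=R(g,\mu|x|)/(4\pi^2x^2)$. This establishes (b).

Finally, no renormalization condition was imposed on a twisted amplitude. The function $F$ depends on the same bare parameters as the planar two-point function, and is made finite by the same field rescaling. A change of $\mu$ at fixed bare theory is therefore compensated by the planar change of couplings, masses and field normalization. Sending $\omega\to0$ using (b) removes the masses and gives (c). Any mass-independent scheme for the planar couplings may be used, since two such schemes differ by finite redefinitions.

## 4 Yukawa Theory

### 4.1 Setup

Consider

$$\mathcal L=\tfrac12(\partial\phi)^2+\tfrac12m^2\phi^2+\bar\psi(\gamma^\mu\partial_\mu+M)\psi+g_1\,\phi\star\bar\psi\star\psi+g_2\,\bar\psi\star\phi\star\psi+\tfrac h3\phi^{\star3}+\tfrac\lambda4\phi^{\star4}.$$

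We keep $g_1$ and $g_2$ independent, which includes the theories of both [2] and [8].

Cylinder graphs are conveniently generated from planar vacuum graphs. Give face $i$ a constant background $\phi_i$. A line between faces $i$ and $j$ then has momentum $q_{ij}=y_i-y_j$ and mass

$$m_{ij}^2=m^2+h(\phi_i+\phi_j)+\lambda(\phi_i^2+\phi_i\phi_j+\phi_j^2),\qquad M_{ij}=M+g_2\phi_i+g_1\phi_j .$$

Name two distinct faces $A$ and $B$ in all ordered ways, and apply $\partial^2/\partial\phi_A\partial\phi_B$ at zero background. Set $y_A-y_B=K$ and integrate over the other dual momenta. This gives a function $f(K)$ whose Fourier transform is $F(x)$.

At one loop the vacuum integrand is $\frac12\log(q_{ij}^2+m_{ij}^2)-2\log(q_{ij}^2+M_{ij}^2)$, and so

$$4\pi^2x^2F_1=\lambda\,m|x|K_1(m|x|)-\tfrac12h^2x^2K_0(m|x|)-8g_1g_2\big[M|x|K_1(M|x|)-M^2x^2K_0(M|x|)\big].\tag{4.1}$$

The one-loop residue is

$$R_1=\lambda-8g_1g_2,$$

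in agreement with [1, 2, 9].

### 4.2 The Light Pole

Scale $g_i^2$, $\lambda$ and $h^2/m^2$ with a small parameter $\varepsilon$, hold $M/m$ fixed, and take $\mu=m$. Truncate at any loop order and set $x^2=\varepsilon\xi/m^2$. By (2.3),

$$\frac{\Gamma_0+F}{m^2}=1+\frac{R_1/\varepsilon}{4\pi^2\xi}+O(\varepsilon|\log\varepsilon|^k)$$

for some $k$. This holds uniformly on compact sets of $\xi>0$, together with its $\xi$-derivative.

If $8g_1g_2>\lambda$ and $\varepsilon$ is small, there is therefore a simple zero at

$$\boxed{\;p\circ p=\frac{8g_1g_2-\lambda}{4\pi^2m^2}\Big[1+O(\varepsilon|\log\varepsilon|^k)\Big].\;}\tag{4.2}$$

Because the zero is simple, it is also present at large finite $\Lambda_0$ and sufficiently small nonzero $\Lambda_\theta$. This extends (1.1) to every loop order. The corrections to the light scale are multiplicative, and no additional tuning is needed to keep it light.

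### 4.3 The Two-Loop Residue

By (b) we may set $m=M=h=0$. We use dimensional regularization in $4-2\epsilon$ dimensions and the $\overline{\rm MS}$ scheme. Let $D_{ij}$ and $S_{ij}$ be the scalar and fermion propagators in the background. The planar two-loop vacuum integrand is

$$\frac\lambda2D_{ij}D_{ik}-\frac{\lambda^2}6(\phi_i+\phi_j+\phi_k)^2D_{ij}D_{jk}D_{ki}+\frac{g_2^2}2D_{ik}\operatorname{tr}(S_{ij}S_{kj})+\frac{g_1^2}2D_{ik}\operatorname{tr}(S_{ji}S_{jk}).$$

The sunset with one vertex of each ordering has genus one and does not contribute.

Only one dual momentum is integrated. With $v=u+K$, the integrals needed are

$$J\equiv\int_u\frac1{u^2v^2}=\frac1{16\pi^2}\Big(\frac1\epsilon+2-\log\frac{K^2}{\mu^2}\Big),\qquad\int_u\frac{K\cdot v}{u^2v^2}=-\int_u\frac{u\cdot v}{u^2v^2}=\frac{K^2}2J .$$

The first vacuum graph gives a massless tadpole and vanishes. The second gives $-2\lambda^2J/K^2$ after summing over the six choices of $(A,B)$.

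The part of the third graph quadratic in the background is

$$\frac{2g_2^2}{q_{ik}^2\,q_{ij}^2\,q_{kj}^2}\left[M_{ij}M_{kj}+q_{ij}\cdot q_{kj}\left(\frac{M_{ij}^2}{q_{ij}^2}+\frac{M_{kj}^2}{q_{kj}^2}+\frac{m_{ik}^2}{q_{ik}^2}\right)\right].$$

There are two cases.

- For $\{A,B\}=\{i,k\}$, the mixed derivative of the bracket is $g_2^2+\lambda\,u\cdot v/K^2$. The two orderings give $(4g_2^4-2\lambda g_2^2)J/K^2$.
- For $\{A,B\}=\{i,j\}$ or $\{k,j\}$, it is $g_1g_2(1+2K\cdot v/K^2)$. The four orderings give $16g_1g_2^3J/K^2$.

The fourth graph follows from $g_1\leftrightarrow g_2$. Altogether $f_2=c\,J/K^2$, where

$$c=4(g_1^4+g_2^4)+16g_1g_2(g_1^2+g_2^2)-2\lambda(g_1^2+g_2^2)-2\lambda^2.\tag{4.3}$$

The planar one-loop coefficients provide an independent check. They are given in [9] for a pseudoscalar coupling, which is equivalent to ours by a chiral rotation when the masses vanish. In our normalization they read

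$$\begin{aligned}16\pi^2\beta_{g_1}&=g_1(3g_1^2+5g_2^2),&16\pi^2\beta_\lambda&=4\lambda^2+8\lambda(g_1^2+g_2^2)-8(g_1^4+g_2^4),\\16\pi^2\beta_{g_2}&=g_2(3g_2^2+5g_1^2),&16\pi^2\gamma&=2(g_1^2+g_2^2).\end{aligned}$$

Let $\mathcal D=\beta\cdot\partial_g-2\gamma$ with these coefficients. Direct substitution gives

$$\mathcal DR_1=-\frac c{8\pi^2}.\tag{4.4}$$

This is exactly the condition for the planar counterterms to cancel the $1/\epsilon$ pole in $f_2$, as (a) and (c) require.

The Fourier transform of $K^{-2}\log(K^2/\mu^2)$ is $-[\log(\mu^2x^2/4)+2\gamma_E]/(4\pi^2x^2)$. Through two loops we therefore have

$$\boxed{\;R=\lambda-8g_1g_2-\frac c{8\pi^2}\log\frac{\mu_x}\mu,\qquad\mu_x\equiv\frac{2e^{-1-\gamma_E}}{\sqrt{p\circ p}}.\;}\tag{4.5}$$

Adding the two-loop term of (4.5) to (4.1) determines the location of the light pole up to relative order $\varepsilon^2|\log\varepsilon|^k$.

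The two-loop term vanishes at $\mu=\mu_x$, so the solution of (2.4) is

$$R=\exp\Big(-2\int_\mu^{\mu_x}\gamma\,\frac{d\mu'}{\mu'}\Big)\Big[\lambda(\mu_x)-8g_1(\mu_x)g_2(\mu_x)+\text{three loops}\Big].\tag{4.6}$$

Smaller momenta thus probe the couplings at *higher* scales. The identification $\mu\sim|p|$ used in [9], which suggests that the Yukawa residue weakens in the infrared, does not apply in this regime.

For example, take $g_1=g_2=g$ and $\lambda(\mu)=0$, and define

$$z=\frac{g^2(\mu_x)}{g^2(\mu)}=\Big[1-\frac{g^2}{\pi^2}\log\frac{\mu_x}\mu\Big]^{-1}.$$

The ratio $r=\lambda/g^2$ obeys $dr/d\log z=(r^2-4)/4$, so $r=2(1-z)/(1+z)$. The exponential in (4.6) is $z^{-1/2}$. The leading logarithms sum to

$$R=-g^2\sqrt z\,\Big(8+2\,\frac{z-1}{z+1}\Big),$$

which grows in magnitude as $p\circ p$ decreases, for as long as the coupling stays perturbative.

### 4.4 Can the Pole Be Cancelled?

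At one loop the pole disappears when $\lambda=8g_1g_2$. In particular, it is absent in the theory of [8], which has $g_1=\lambda=0$. Equation (4.5) shows that it returns there at two loops, with

$$R=-\frac{g_2^4}{2\pi^2}\log\frac{\mu_x}{\mu}.$$

In fact **no real $(g_1,g_2,\lambda)\neq0$ makes $R$ vanish through three loops.** The argument parallels the use of the renormalization group to test Veltman's condition [13].

By (2.4), the coefficient of $\log^{L-1}(\mu_x/\mu)$ at $L$ loops is $\mathcal D^{L-1}R_1/(L-1)!$. Higher-order adjustments of the couplings do not change these leading logarithms. Cancellation through three loops therefore requires

$$R_1=c=\mathcal Dc=0.$$

Rewrite (4.3) as

$$c=4H-2R_1\,(\lambda+8g_1g_2+g_1^2+g_2^2),\qquad H\equiv g_1^4-32g_1^2g_2^2+g_2^4 .$$

The first two conditions give $H=0$, and by (4.4) they also give $\beta\cdot\partial_gR_1=0$. The third then reduces to $\beta\cdot\partial_gH=0$. But

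$$16\pi^2\,\beta\cdot\partial_gH=12(g_1^2+g_2^2)\big(H-10g_1^2g_2^2\big).$$

Together with $H=0$, this forces $g_1=g_2=0$, and then $R_1=0$ forces $\lambda=0$.

## 5 Orbifolded Wess-Zumino Model

We now take up the suggestion of [2] that orbifolds might produce an infrared pole without quadratic sensitivity to the cutoff. Noncommutative orbifold gauge theories were considered in [14]. Their one-loop poles were computed in [15], where a sum rule leaves at least one unstable sector when supersymmetry is broken. The massive models below are controlled at every order, and one of them has no negative residue.

### 5.1 Setup

Start from two chiral superfields with canonical kinetic terms and

$$W=\tfrac12m(\Phi^2+Q^2)+\kappa\,\Phi\star Q\star Q,$$

with $m$ and $\kappa$ real. We keep the auxiliary fields, so that both cutoffs preserve supersymmetry.

Grade the component fields in one of two ways:

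- **Model I:** by fermion parity.
- **Model II:** by fermion parity times $Q\to-Q$.

Promote every component to a $2\times2$ matrix and take the trace of the action. Keep only the diagonal entries of even fields and the off-diagonal entries of odd fields. Model II is a noncommutative version of folded supersymmetry [16].

The scalar in $\Phi$ is even in both models. It gives two complex fields $\phi_1,\phi_2$, and we define $\phi_\pm=(\phi_1\pm\phi_2)/\sqrt2$.

### 5.2 Counterterms

Each face of a graph now has a label, 1 or 2, which flips across odd lines. Every vertex is even, so on a sphere the label of one face fixes all the others consistently. The planar amplitudes therefore equal those of the parent, graph by graph. This is the usual orbifold correspondence [17].

In the parent, every loop supergraph is an integral over the full superspace [18]. Cutoff factors and Moyal phases are functions of momenta and do not alter this [19], so it holds for each topology separately. Two consequences follow:

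- Loop corrections vanish for constant scalars with zero auxiliary fields.
- The conditions of Section 3.3 are met by the counterterms $\Phi^\dagger\Phi$ and $Q^\dagger Q$.

We must also check the double-trace vertex of Section 3.1. For bilinears even under $1\leftrightarrow2$, its coefficient is that of the parent, which vanishes by the first consequence. For odd bilinears, the vacuum bubbles vanish by the exchange symmetry. It therefore induces no mass counterterm.

Thus **at every order, both models need only two wavefunction counterterms, each a polynomial in $\log\Lambda_0$.**

### 5.3 Scalar Two-Point Function

Let $F_G$ be a cylinder graph of the parent, and let $n_G$ count the odd lines crossed between its two holes. The holes have equal labels when $n_G$ is even and opposite labels otherwise. The $\phi_\pm^\dagger\phi_\pm$ self-energies are therefore

$$F_+=\sum_GF_G,\qquad F_-=\sum_G(-1)^{n_G}F_G .$$

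The first sum is that of the supersymmetric parent at zero momentum, so $F_+=0$ at all orders. The second obeys (a)–(c).

At one loop and $m=0$, the background gives $Q_{ij}$ the mass $\kappa(\phi_i+\phi_j)$. Its bosons and fermions contribute $\pm\log(q_{ij}^2+\kappa^2|\phi_i+\phi_j|^2)$, and hence residues $\pm2\kappa^2$. The sign $(-1)^{n_G}$ reverses the fermion loop in Model I and the boson loop in Model II. We find

$$\boxed{\;R_+=0,\qquad R_-=\begin{cases}+4\kappa^2\,[1+O(\kappa^2\,\mathrm{logs})]&\text{Model I},\\-4\kappa^2\,[1+O(\kappa^2\,\mathrm{logs})]&\text{Model II}.\end{cases}\;}\tag{5.1}$$

The holomorphic entries $\phi\phi$ have no pole, because $\phi$ is charged under a $U(1)$ symmetry of the massless theory. By Section 3.4, eliminating the auxiliary fields changes the inverse propagator only by $m^2[1+O(\kappa^2\,\mathrm{logs})]$.

The argument of Section 4.2 then shows that Model II has a light pole at every order, located at

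$$p\circ p=\frac{\kappa^2}{\pi^2m^2}\big[1+O(\kappa^2|\log\kappa|^k)\big].$$

In Model I the scalar of $Q$ is also diagonal. A background for it pairs $\Phi_{ij}$ with $Q_{ji}$, so twice as many fields run in the loop and the leading residues are $0$ and $+8\kappa^2$. All residues in Model I are thus non-negative at weak coupling. It has the infrared pole of $\phi^4$ theory with neither a quadratic counterterm nor a long-wavelength instability from that pole.

The absence of quadratic sensitivity refers to the counterterms and to all modes with $\theta p\neq0$. At exactly $\theta p=0$ the cylinder graphs of $\phi_-$ still diverge quadratically, as they must for a pole to appear.

## 6 Conclusions

We have shown that the infrared pole of noncommutative Yukawa theory is stable under radiative corrections in the limit of large hierarchy. Its residue is a prediction of the renormalized planar theory, its degree is modified only by logarithms at each order, and it cannot be tuned away. The orbifold models show that such a pole, and the light scale it generates, can coexist with the absence of quadratic counterterms at all orders.

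These results have three limitations. First, they hold order by order, and we have not shown that the series converges. Second, we take $\Lambda_\theta\to0$ before $\Lambda_0\to\infty$. In the opposite order, higher-genus graphs with repeated self-energy insertions are infrared divergent and require a resummation [1, 4], which we have not carried out.

Third, the physical difficulties identified in [2] remain. A negative residue is tachyonic, and reaching the pole in the $s$-channel requires timelike noncommutativity, whose naive formulation is not unitary [20]. Lorentz invariance is broken throughout. These models do not solve the hierarchy problem, but they do show that a scale generated by UV/IR mixing can survive every order of perturbation theory.
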